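\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Exact aging exponent of the response at the depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how an elastic interface relaxing at its depinning threshold responds to a force applied at an earlier time. For an interface started from rest, we prove that the center of mass response stays within fixed multiples of the mean velocity at all later times. With standard scaling this fixes the response aging exponent, so far regarded as independent, to $\theta_R=-1/(\nu z)$. This value replaces the two-loop renormalization group result $(z-2)/z$, and differs from it already at the upper critical dimension. We also derive exact relations for force ramps and retarding fields, which hold throughout the aging regime. For a threshold model with columnar disorder in $d\le3$ we prove $\theta_R=-d/4=-1/(\nu z)$ with no scaling assumption.
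\end{abstract}

\maketitle

Magnetic domain walls~\cite{lemerle} and wetting fronts~\cite{moulinet} are elastic objects that have to cross a random landscape in order to move. At zero temperature they remain pinned until the driving force $f$ reaches a threshold $f_c$. This threshold is a critical point~\cite{fisher,narayan,twoloop}, with exponents $\beta$ for the velocity, $\nu$ for the correlation length, $\zeta$ for the roughness and $z$ for the dynamics. When the force is suddenly set to $f_c$, critical correlations extend only up to a length $\ell(t)\sim t^{1/z}$~\cite{short}. A large sample therefore ages: its response at time $t$ to a perturbation at time $t_w$ depends on both times.

Schehr and Le Doussal~\cite{sl} studied this regime with the one-loop Functional Renormalization Group (FRG), and found a scaling form for the response with an aging exponent $\theta_R$. Kolton, Schehr and Le Doussal (KSL)~\cite{ksl} confirmed the scaling form numerically and extended the FRG to two loops, obtaining $\theta_R=(z-2)/z$. Since this relation did not fit their simulations, they concluded that $\theta_R$ is an independent exponent. Later work has refined the one-time exponents~\cite{fbk}, but to our knowledge $\theta_R$ has not been reconsidered. For the Ising model relaxing from a magnetized state~\cite{cgk} and for the contact process~\cite{bg}, a short-time expansion ties the aging exponent to the decay of the order parameter. We take from these works the idea that an early perturbation acts at late times as a shift of the clock. At depinning, Middleton's no-passing property~\cite{middleton} turns this idea into inequalities for the microscopic dynamics.

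We consider an interface of heights $u_x(t)$ on a periodic $d$-dimensional lattice of $N$ sites,
\begin{equation}
\partial_t u_x=\sum_y J_{x-y}(u_y-u_x)+F(x,u_x)+f(t).
\label{eom}
\end{equation}
The couplings are nonnegative and give an elastic energy $\propto|q|^\alpha$ at small $q$, with $\alpha=2$ for domain walls and $\alpha=1$ for contact lines. The random force $F$ is statistically invariant under translations of $x$ and $u$. It is continuously differentiable in $u$, with $|\partial_uF|\le K$. None of our bounds depends on $N$. Let $U(t)=N^{-1}\sum_x\overline{u_x(t)}$ be the mean position and $v=\dot U$ the mean velocity. At $f_c$ they obey~\cite{short,fbk}
\begin{equation}
U(t)\simeq U_0\,t^{\zeta/z},\qquad v(t)\propto t^{\zeta/z-1},
\label{onetime}
\end{equation}
with $\nu=1/(\alpha-\zeta)$ and $\beta=\nu(z-\zeta)>0$. We write ${\cal R}_{tt_w}=\delta U(t)/\delta f(t_w)$ for the $q=0$ response and $\rho_{tt_w}=\int_0^{t_w}ds\,{\cal R}_{ts}$ for its integral. The scaling form of Refs.~\cite{sl,ksl} gives, for $t\gg t_w$,
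\begin{equation}
{\cal R}_{tt_w}\sim t^{\frac\alpha z-1}\Big(\frac t{t_w}\Big)^{\theta_R},\quad
\rho_{tt_w}\sim t^{\frac\alpha z}\Big(\frac t{t_w}\Big)^{\theta_R-1}.
\label{form}
\end{equation}
We say that the interface starts \emph{from rest} if for $t<0$ it sits in an equilibrium configuration $w$ at a force $f_0=f_c-\delta f<f_c$. An example is the state reached by a flat interface at zero force.

Our central result is the scaling relation
\begin{equation}
\theta_R=\frac{\zeta-\alpha}{z}=-\frac1{\nu z}.
\label{main}
\end{equation}
It rests on three statements, which we prove below.

(i) If the interface starts from rest and the force steps to $f_c$ at $t=0$, then for all $t\ge t_w\ge0$
\begin{equation}
e^{-Kt_w}\,\frac{v(t)}{\delta f}\le{\cal R}_{tt_w}\le e^{Kt_w}\,\frac{v(t)}{\delta f}.
\label{step}
\end{equation}

(ii) If the force instead rises linearly from $f_0$ to $f_c$ during $[0,t_w]$ and then stays at $f_c$, then for all $t\ge t_w$
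\begin{equation}
\rho_{tt_w}=t_w\,v(t)/\delta f.
\label{ramp}
\end{equation}
In the step protocol, lower the force by $h\in(0,\delta f]$ during $[0,t_w]$, and call $U^h$ the resulting mean position. The finite-field response $\rho^h_{tt_w}=[U(t)-U^h(t)]/h$ obeys
\begin{equation}
0\le\rho^h_{tt_w}\le[U(t)-U(t-t_w)]/h,
\label{retard}
\end{equation}
and the upper bound is attained at $h=\delta f$.

(iii) In the threshold model (\ref{thr}), started flat at $f_c$ in $d=1,2,3$, one has $1/(\nu z)=d/4$ and, for all $t\ge t_w\ge1$,
\begin{equation}
\frac{c\,(t_w/t)^{d/4}}{\sqrt{\ln(et/t_w)}}\le{\cal R}_{tt_w}\le C\,(t_w/t)^{d/4}.
\label{solv}
\end{equation}
Here and below $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

These statements involve no scaling assumption. Equation (\ref{main}) follows on comparing (i) or (\ref{ramp}) with the scaling laws (\ref{onetime}) and (\ref{form}). In the threshold model it follows from (iii) alone.

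We first prove (i). In a given sample, a small perturbation of the trajectory obeys $\partial_t\phi={\cal L}(t)\phi$, where ${\cal L}$ is the elastic operator plus the diagonal matrix $\partial_uF(x,u_x(t))$. Let $G(t,s)$ be the propagator of this equation and ${\bf 1}$ the uniform vector. Then ${\cal R}_{ts}$ is the average of $G(t,s){\bf 1}$ over sites and disorder. The off-diagonal entries of ${\cal L}$ are nonnegative, so all entries of $G$ are nonnegative. The elastic operator annihilates ${\bf 1}$, so $e^{\pm Kt}{\bf 1}$ are super- and subsolutions, and componentwise
\begin{equation*}
e^{-Kt_w}{\bf 1}\le G(t_w,0){\bf 1}\le e^{Kt_w}{\bf 1}.
\end{equation*}
We apply $G(t,t_w)$ to these inequalities, use $G(t,t_w)G(t_w,0)=G(t,0)$ and average. For any initial condition this gives
\begin{equation}
e^{-Kt_w}{\cal R}_{t0}\le{\cal R}_{tt_w}\le e^{Kt_w}{\cal R}_{t0}.
\label{compare}
\end{equation}
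Next, differentiating Eq.~(\ref{eom}) in time gives $\partial_t\dot u={\cal L}\dot u+\dot f\,{\bf 1}$. If $\dot u=0$ for $t<0$, the solution is $\dot u(t)=\int G(t,s){\bf 1}\,df(s)$. We obtain the sum rule
\begin{equation}
v(t)=\int_{[0,t]}{\cal R}_{ts}\,df(s).
\label{sum}
\end{equation}
For a step it reads ${\cal R}_{t0}=v(t)/\delta f$, and (\ref{compare}) becomes (\ref{step}). At fixed $t_w$ the response thus decays exactly as the velocity does. Equations (\ref{onetime}) and (\ref{form}) then require $\alpha/z-1+\theta_R=\zeta/z-1$, which is Eq.~(\ref{main}).

The prefactors in (\ref{step}) depend on $t_w$, so we now turn to (ii), which has no such loss in the aging regime. For the linear ramp $df=(\delta f/t_w)\,ds$, and (\ref{sum}) is (\ref{ramp}). Choose $\delta f=a\,t_w^{-1/\nu z}$ with $a$ fixed, so that the initial correlation length is of order $\ell(t_w)$. Then, exactly,
\begin{equation*}
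\rho_{tt_w}=a^{-1}\,t_w^{1+1/\nu z}\,v(t).
\end{equation*}
For $t\gg t_w$ the velocity follows (\ref{onetime}). The right side then has the form (\ref{form}) with the exponent (\ref{main}), in its dependence on $t_w$ as well as on $t$.

To prove (\ref{retard}) we use no-passing: ordered initial conditions driven by ordered forces remain ordered. This gives $u^h\le u$. Since $f_c-h\ge f_0$, it also gives $u^h(t_w)\ge w$. After $t_w$ the force is $f_c$, so $u^h(t)\ge u(t-t_w)$. Averaging yields (\ref{retard}). If $h=\delta f$ the interface does not move before $t_w$, and equality holds.

KSL start from a flat configuration, which is not at rest, and this brings in a subtlety. For a flat start, $G(t,0){\bf 1}$ is the derivative of $u(t)$ with respect to the initial height. Statistical invariance along $u$ gives ${\cal R}_{t0}=1$, and by (\ref{compare}) the response never falls below $e^{-Kt_w}$. If this plateau belonged to the scaling function, one would have $\theta_R=1-\alpha/z$, which is the FRG value.

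The two starts nevertheless have the same mean motion on large scales. To show this, suppose that the rest state satisfies $|w_x|\le W$ for a nonrandom $W$~\cite{note}. No-passing confines the interface started from $w$ between those started flat at heights $\pm W$. The mean positions of the latter are $U_{\rm flat}\pm W$. Hence, for every force history,
\begin{equation}
|U_{\rm flat}(t)-U_{\rm rest}(t)|\le W,
\label{univ}
\end{equation}
and the two finite-field responses differ by at most $2W/h$. Now take the aging limit, with $t=yt_w$ and $h=a\,t_w^{-1/\nu z}$. The difference $2W/h$ is smaller than the natural scale $t_w^{\alpha/z}$ by a factor of order $t_w^{-\zeta/z}$. For either start, (\ref{retard}) and (\ref{onetime}) therefore give
\begin{equation}
\limsup_{t_w\to\infty}\frac{\rho^h_{yt_w,t_w}}{t_w^{\alpha/z}}
\le\frac{U_0}{a}\Big[y^{\zeta/z}-(y-1)^{\zeta/z}\Big].
\label{aging}
\end{equation}
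The right side vanishes as $y^{\zeta/z-1}$. However small $a$ is, the aging function has no plateau and decays at least as fast as (\ref{main}) predicts. The FRG value would make it tend to a constant.

We conclude that the plateau is a microscopic effect of the preparation. Its origin is easy to see for a single pinned particle. At late times the derivative with respect to the starting point is concentrated near the unstable zeros of the force, which a particle driven forward from rest never approaches.

For Eq.~(\ref{eom}) we have not proved that the scaling limit exists. Nor have we proved that the limits $t\to\infty$ and $t_w\to\infty$ commute in (\ref{step}), or that $y\to\infty$ and $a\to0$ commute in (\ref{aging}). We now turn to a model in which the strictly linear response after a flat quench can be controlled uniformly in both times, so that these questions do not arise. On $\mathbb Z^d$, $d\le3$, let
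\begin{equation}
\partial_tu_x=[\nabla^2u_x+\xi_x+f]_+,\qquad u_x(0)=0.
\label{thr}
\end{equation}
Here $[\sigma]_+=\max(\sigma,0)$, $\nabla^2$ is the lattice Laplacian, and the $\xi_x$ are independent standard Gaussian variables. This is the Larkin model with backward motion forbidden. It is also a continuous-time divisible sandpile, whose threshold is $f_c=0$~\cite{lmpu}, and we set $f=0$. For the discrete-time sandpile, the random walk representation used below is due to Bou-Rabee, Peres and Sava-Huss~\cite{bps}. The growth law $U\asymp t^{1-d/4}$ is due to Bou-Rabee and Panagiotis~\cite{bp}. We rederive it in continuous time, with the tail estimate needed for the two-time bounds.

The total force $\sigma=\nabla^2u+\xi$ obeys
\begin{equation}
\partial_t\sigma_x=\sum_{y\sim x}[\sigma_y]_+-2d\,[\sigma_x]_+,\qquad\sigma(0)=\xi.
\label{sigma}
\end{equation}
The right side is Lipschitz and nondecreasing in the neighbors $\sigma_y$. By comparison, each $\sigma_x(t)$ is a nondecreasing function of all the $\xi_y$. Call a site active if $\sigma_x>0$, and let $\chi_x(t)$ be the indicator of this event. Since $\partial_t\sigma_x\ge-2d[\sigma_x]_+$, an active site stays active, and an inactive site still has $u_x=0$. A negative $\sigma_x$ can reach zero only if a neighbor is active, and it then crosses zero at once. Equation (\ref{thr}) can thus be linearized, and perturbations obey $\partial_t\phi=\chi\nabla^2\phi$.

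Let $X_r$ be a random walk with generator $\nabla^2$, started at the origin and independent of $\xi$. For $s\le t$, let $A$ be the event that $\chi_{X_r}(t-r)=1$ for all $0\le r\le t-s$. If $\phi$ solves the linearized equation and vanishes on inactive sites, then $\phi_{X_r}(t-r)$ is a martingale until the walk meets an inactive site. Therefore
\begin{equation}
\phi_0(t)=E_X\big[1_A\,\phi_{X_{t-s}}(s)\big].
\label{fk}
\end{equation}
For a subsolution the equality becomes $\le$. A uniform kick of the force at time $s$ produces $\phi(s)=\chi(s)$, so
\begin{equation*}
{\cal R}_{ts}=\mathbb P(A),
\end{equation*}
where $\mathbb P$ and $\mathbb E$ refer to both the walk and the disorder.

The velocity $\dot u=[\sigma]_+$ also solves the linearized equation and vanishes on inactive sites. Hence $v(t)=\mathbb E[1_A\,\dot u_{X_{t-s}}(s)]$, and in particular $v$ is nonincreasing. For a fixed walk, both factors are nondecreasing functions of $\xi$. The Harris inequality~\cite{harris} states that square-integrable nondecreasing functions of independent variables have nonnegative covariance. It gives
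\begin{equation}
{\cal R}_{ts}\le v(t)/v(s).
\label{upper}
\end{equation}

We next estimate the displacement. Put $b(t)=t^{1-d/4}$, and define the norm $\|Z\|$ as the infimum of the $\lambda>0$ for which $\overline{\exp(Z^2/\lambda^2)}\le2$. We claim that for $t\ge1$
\begin{equation}
U(t)\ge c\,b(t),\qquad\|u_0(t)\|\le C\,b(t).
\label{height}
\end{equation}
Let $V$ solve the linear problem $\partial_tV=\nabla^2V+\xi$, with $V(0)=0$. It is Gaussian, with Fourier modes $\xi_q(1-e^{-\omega_qt})/\omega_q$ and $\omega_q\asymp q^2$. Its variance is thus of order $b(t)^2$. By comparison $u\ge\max(V,0)$, which proves the first claim.

For the second, note that $u-V$ solves the heat equation on active sites, equals $-V$ on inactive sites and vanishes initially. Stopping the walk as in (\ref{fk}) gives
\begin{align*}
u_0(t)&\le2E_X\sup_{r\le t}|V_{X_r}(t-r)|\\
&\le2M_1+C\sum_{j\ge0}4^{-j}M_{2^{j+1}}.
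\end{align*}
Here $M_k$ is the supremum of $|V_x(r)|$ over $|x|_\infty\le k\sqrt t$ and $r\le t$. We have used Doob's bound $C/k^2$ for the probability that the walk leaves this box.

The increments of $V$ are estimated in Fourier space. Using $|1-e^{iq\cdot x}|^2\le C(|q||x|)^{1/2}$, a spatial increment has variance at most $C|x-y|^{1/2}\int d^dq\,|q|^{1/2}\min(t^2,q^{-4})$. A time increment has variance at most $C\int d^dq\,\min(|r-r'|^2,q^{-4})$. Both integrals converge for $d\le3$, and for $r,r'\le t$ they give
\begin{equation*}
\frac{\overline{|V_x(r)-V_y(r')|^2}}{b(t)^2}\le
C\Big(\frac{|x-y|}{\sqrt t}\Big)^{\frac12}+C\Big(\frac{|r-r'|}{t}\Big)^{\frac12}.
\end{equation*}
In the metric given by the root mean square increment, the box defining $M_1$ is therefore covered by ${\cal N}(\eta)\le(Cb/\eta)^{4(d+1)}$ balls of radius $\eta\le b$. Dudley's theorem bounds the mean supremum of a centered Gaussian field by a constant times $\int d\eta\sqrt{\ln{\cal N}(\eta)}$. The supremum exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/2\Sigma^2}$, where $\Sigma^2$ is the largest variance~\cite{adler}. It follows that $\|M_1\|\le Cb(t)$. A union bound over $Ck^d$ translates gives $\|M_k\|\le Cb(t)\sqrt{\ln2k}$. Summing over $j$ completes the proof of (\ref{height}).

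In particular $U(t)\asymp b(t)$. Since $v$ is nonincreasing, $tv(t)\le U(t)$ and $nt\,v(t)\ge U(nt)-U(t)$. With $n$ a large constant this yields
\begin{equation}
c\,t^{-d/4}\le v(t)\le C\,t^{-d/4},\qquad t\ge1.
\label{vel}
\end{equation}
Equations (\ref{upper}) and (\ref{vel}) prove the upper bound in (\ref{solv}).

For the lower bound, compare the trajectory with its delayed copy. The difference $D(r)=u(r)-u(r-s)$, defined for $r\ge s$, vanishes on inactive sites and starts from $D(s)=u(s)$. Convexity of $[\,\cdot\,]_+$ gives
\begin{equation*}
\partial_rD=[\sigma(r)]_+-[\sigma(r-s)]_+\le\chi(r)\nabla^2D.
\end{equation*}
Thus $D$ is a subsolution, and (\ref{fk}) implies
\begin{equation*}
s\,v(t)\le U(t)-U(t-s)\le\mathbb E[1_AZ],
\end{equation*}
with $Z=u_{X_{t-s}}(s)$. This variable has the same law as $u_0(s)$, because the walk is independent of the disorder. Write $p=\mathbb P(A)$. Jensen's inequality conditional on $A$ gives $\exp(\mathbb E[Z|A]^2/\|Z\|^2)\le2/p$. With (\ref{height}) and (\ref{vel}) we obtain, for $s\ge1$,
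\begin{equation*}
p\sqrt{\ln(2/p)}\ge c\,(s/t)^{d/4}.
\end{equation*}
The left side is at most $\sqrt p$, so $p\ge c(s/t)^{d/2}$. Hence $\ln(2/p)\le C\ln(et/s)$, and the lower bound in (\ref{solv}) follows.

The exponents of the model can be read from the same bounds. Together with ${\cal R}\le1$, Eq.~(\ref{solv}) gives $\partial_fU=\rho_{tt}\asymp t$, so $z=2$ by (\ref{form}). The law $U\asymp b(t)$ then gives $\zeta=2-d/2$ and $\nu=2/d$. Thus $\theta_R=-d/4=-1/(\nu z)$, whereas $(z-2)/z=0$. This completes (iii).

How does (\ref{main}) compare with earlier results? With $\epsilon=4-d$, the two-loop exponents~\cite{twoloop} are $\zeta=\epsilon/3+0.04777\epsilon^2$ and $z=2-2\epsilon/9-0.04321\epsilon^2$. They give
\begin{equation}
\theta_R=-1+\frac{\epsilon}{18}+0.00845\,\epsilon^2+O(\epsilon^3),
\end{equation}
in place of $-\epsilon/9-0.03395\epsilon^2$~\cite{ksl}. The difference is present at order $\epsilon^0$, so higher loops cannot remove it. The threshold model suggests a reason. The expansion of Refs.~\cite{sl,ksl} starts from the Gaussian field $V$, whose velocity has no definite sign and whose response is ${\cal R}=1$. Imposing forward motion on that solution changes $\theta_R$ from $0$ to $-d/4$, which extrapolates to $-1$ at $d=4$.

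For a line, $\zeta=1.250\pm0.005$ and $z=1.433\pm0.007$~\cite{fbk} give $\theta_R=-0.523\pm0.006$. KSL measured $-0.6\pm0.05$, using the effective value $z=1.5$. With that $z$, Eq.~(\ref{main}) gives $-0.50$, while $(z-2)/z=-0.33$. Their result means that the center of mass response decays with $t$, as (\ref{main}) requires and the FRG relation forbids. The remaining difference may reflect the strong corrections to scaling found in Ref.~\cite{fbk}.

Our proof of (\ref{step}) holds sample by sample and at any size, so it also covers the crossover at $\ell(t)\sim N^{1/d}$. At its own critical force, a finite sample stops through a saddle node with $v\sim t^{-2}$. Its response then decays as $t^{-2}$, which is the effective exponent anticipated by KSL. For a single particle, (\ref{step}) is a weak form of the known identity ${\cal R}_{tt_w}=v(t)/v(t_w)$~\cite{chauve}. The relaxation time there scales as $|f-f_c|^{-1/2}$, so $\theta_R=-2$ again agrees with (\ref{main}).

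For contact lines, $\zeta\approx0.39$ and $z\approx0.77$~\cite{dk} give $\theta_R\approx-0.79$. The value $-0.5\pm0.1$ measured by KSL from a flat start lies between this prediction and $1-1/z\approx-0.30$, and does not decide between them. A start from rest, which has no plateau, would provide a cleaner test.

In summary, the response of an interface driven from rest to its depinning threshold follows its velocity, and the aging exponent is $\theta_R=-1/(\nu z)$. We have derived this from exact inequalities and standard scaling for short-range correlated disorder, and proved it outright in a threshold model. The correlation exponent $\theta_C$ of Ref.~\cite{ksl} is not addressed here. Equations (\ref{step}) and (\ref{ramp}) relate measurable quantities with no fitted exponent, and could be tested with field steps or ramps on magnetic domain walls.

\begin{thebibliography}{99}

\bibitem{lemerle} S. Lemerle \emph{et al.}, Phys. Rev. Lett. {\bf 80}, 849 (1998).

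\bibitem{moulinet} S. Moulinet, C. Guthmann and E. Rolley, Eur. Phys. J. E {\bf 8}, 437 (2002).

\bibitem{fisher} D. S. Fisher, Phys. Rev. B {\bf 31}, 1396 (1985).

\bibitem{narayan} O. Narayan and D. S. Fisher, Phys. Rev. B {\bf 48}, 7030 (1993).

\bibitem{twoloop} P. Le Doussal, K. J. Wiese and P. Chauve, Phys. Rev. B {\bf 66}, 174201 (2002).

\bibitem{short} A. B. Kolton, A. Rosso, E. V. Albano and T. Giamarchi, Phys. Rev. B {\bf 74}, 140201(R) (2006).

\bibitem{sl} G. Schehr and P. Le Doussal, Europhys. Lett. {\bf 71}, 290 (2005).

\bibitem{ksl} A. B. Kolton, G. Schehr and P. Le Doussal, Phys. Rev. Lett. {\bf 103}, 160602 (2009).

\bibitem{fbk} E. E. Ferrero, S. Bustingorry and A. B. Kolton, Phys. Rev. E {\bf 87}, 032122 (2013).

\bibitem{cgk} P. Calabrese, A. Gambassi and F. Krzakala, J. Stat. Mech. P06016 (2006).

\bibitem{bg} F. Baumann and A. Gambassi, J. Stat. Mech. P01002 (2007).

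\bibitem{middleton} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).

\bibitem{note} This assumption is used only for a flat start, in Eqs.~(\ref{univ}) and (\ref{aging}). It holds for strong pinning. Let $\Lambda=\sum_yJ_y$, and suppose that $F(x,\cdot)+f_0$ takes values above $2\Lambda W$ and below $-2\Lambda W$ on every interval of length $W$. Points $w_x^-\in[-W,0]$ of the first kind form a subsolution, and points $w_x^+\in[0,W]$ of the second kind form a supersolution. The trajectory started at $w^-$ increases and stays below $w^+$, so it converges to an equilibrium with $|w_x|\le W$.

\bibitem{lmpu} L. Levine, M. Murugan, Y. Peres and B. E. Ugurcan, Ann. Henri Poincar\'e {\bf 17}, 1677 (2016).

\bibitem{bps} A. Bou-Rabee, Y. Peres and E. Sava-Huss, arXiv:2604.13968.

\bibitem{bp} A. Bou-Rabee and C. Panagiotis, arXiv:2609.02829.

\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).

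\bibitem{adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, New York, 2007), Theorems 1.3.3 and 2.1.1.

\bibitem{chauve} P. Chauve, Ph.D. thesis, as quoted in Ref.~\cite{ksl}.

\bibitem{dk} O. Duemmer and W. Krauth, J. Stat. Mech. P01019 (2007).

\end{thebibliography}

\end{document}
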